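\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{Sturmian Words \\and \\Hilbert's Third Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\al}{\alpha}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\fp}[1]{\{ #1 \}}
\newcommand{\br}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dehn}{Dehn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}

\newenvironment{xmp}{\bigskip \noindent{\bf Example:}\;}{\hfill $\square$\bigskip}
\newenvironment{cnj}{\bigskip \noindent{\bf Conjecture:}\;}{\bigskip}
\newenvironment{proofof}[1]{\medskip\noindent{\em Proof of #1.}}{\qed\medskip}

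\begin{document}
\maketitle

\begin{abstract}
The $n+1$ factors of length $n$ of a Sturmian word are the vertices of a simplex in $\R^n$.
O'Bryant proved that all of these simplices have volume $1/n!$. He conjectured that two of them
are congruent only when their sets of factors agree up to exchanging the letters, and asked
whether they can nevertheless be cut and reassembled into one another. We prove the conjecture
for every $n$, and show that the answer to the question is negative for every $n\ge3$. Our main
result is that for all sufficiently large $n$, two Sturmian simplices are scissors congruent only
when their sets of factors agree up to exchanging the letters. The proof rests on an exact
formula for the Dehn invariant. We also show that $1/n!$ is the least volume spanned by the
factors of any aperiodic binary word, and that only Sturmian words attain it for every $n$.
\end{abstract}

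\section{Introduction}\label{sec.Introduction}

Let $W=W(0)W(1)W(2)\cdots$ be an infinite word in the letters 0 and 1. A block of $n$
consecutive letters of $W$ is a {\em factor} of length $n$. We regard it as a point of
$\{0,1\}^n$, write $F_n(W)$ for the set of all such points, and write $\Sigma_n(W)\subset\R^n$
for their convex hull. The word is {\em Sturmian} if $|F_n(W)|=n+1$ for all $n$. In that case
the letter 1 has an irrational frequency $\al$, the {\em slope}, and the factors depend on
nothing else; we then write $F_n(\al)$ and $\Sigma_n(\al)$. Our reference for these facts is
\cite[Chapter~2]{Lothaire}. The letters $\al$ and $\beta$ always stand for irrationals in
$(0,1)$, and $\varphi$ is Euler's function.

The main theorem of O'Bryant's paper \cite{OBryant} states that $\Sigma_n(\al)$ is a simplex of
volume $1/n!$, whatever the slope. Equal volumes invite a geometric explanation. Two polytopes
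are {\em scissors congruent} if one can be cut into finitely many polytopes which, after being
moved by isometries, form a dissection of the other. There is one evident congruence:
exchanging the two letters is an isometry taking $\Sigma_n(\al)$ to $\Sigma_n(1-\al)$. O'Bryant
\cite[Section~4]{OBryant} conjectured that distinct Sturmian simplices are congruent in no other
case, checked this for $n\le20$, and asked whether the simplices are at least scissors congruent.
Our main result is
\begin{thm}\label{thm.Scissors}
There is an effectively computable $n_0$ such that, for all $n\ge n_0$ and all $\al,\beta$, the
simplices $\Sigma_n(\al)$ and $\Sigma_n(\beta)$ are scissors congruent if and only if
$F_n(\al)=F_n(\beta)$ or $F_n(\al)=F_n(1-\beta)$.
\end{thm}
For $n\ge n_0$, then, the Sturmian simplices have a single volume but fall into exactly
$\frac12\sum_{k=1}^n\varphi(k)\sim 3n^2/(2\pi^2)$ scissors congruence classes. The proof also
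shows that none of them is scissors congruent to a cube, and that none of them tiles $\R^n$.

We expect that the hypothesis $n\ge n_0$ is unnecessary, but we have not been able to remove it.
Both of O'Bryant's problems, as he posed them, can be settled without it.
\begin{thm}\label{thm.Congruent}
For every $n$, the simplices $\Sigma_n(\al)$ and $\Sigma_n(\beta)$ are congruent if and only if
$F_n(\al)=F_n(\beta)$ or $F_n(\al)=F_n(1-\beta)$.
\end{thm}
\begin{thm}\label{thm.EveryN}
For every $n\ge3$, the simplices $\Sigma_n(\al)$ fall into at least $\varphi(n)\ge2$ scissors
congruence classes. For $n\le5$ the conclusion of Theorem~\ref{thm.Scissors} holds.
\end{thm}
Along the way we extend the volume theorem itself in two elementary ways. It is the equality case
of an inequality valid for all aperiodic words (Proposition~\ref{prop.Volume}), and it is one
case of a formula for the volume of every face (Proposition~\ref{prop.Faces}).

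The closest later work that we know is that of Reutenauer \& Shallit \cite{RS}, who evaluate the
$n+1$ determinants formed from $n$ of the factors in $F_n(\al)$. We know of no earlier progress
on the two problems above. Our description of the facets comes from the work of S\'os \cite{Sos}
and Sur\'anyi \cite{Suranyi} on the Three-Distance Theorem, of which Bockting-Conrad, Kashina,
Petersen \& Tenner \cite{BKPT} give a modern account. To tell simplices apart we use the
invariant of Dehn \cite{Dehn}, as extended to $\R^n$ by Hadwiger \cite{Hadwiger}. Our dihedral
angles have rational squared cosines. Conway, Radin \& Sadun \cite{CRS}, building on work of
St{\o}rmer, found all linear relations among such angles by factoring in imaginary quadratic
fields, and we borrow that idea. It allows one to compare any two given simplices. The
difficulty in Theorem~\ref{thm.Scissors} is to rule out cancellation for all pairs at once.

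Section~\ref{sec.Simplices} describes the faces of $\Sigma_n(\al)$ and contains the proof of
Theorem~\ref{thm.Congruent}. In Section~\ref{sec.Dehn} we compute the Dehn invariant and prove
Theorems~\ref{thm.Scissors} and~\ref{thm.EveryN}. Section~\ref{sec.Questions} records what
remains open.

\section{Sturmian Simplices}\label{sec.Simplices}

\subsection{Sturmian Words and Farey Fractions}

We collect here the known results that we need. The set $F_n(\al)$ consists of the vectors
\begin{equation}\label{eq.factors}
 \big(\floor{i\al+\gamma}-\floor{(i-1)\al+\gamma}\big)_{i=1}^n,\qquad 0\le\gamma<1;
\end{equation}
see \cite[Chapter~2]{Lothaire}. The fractions with denominator at most $n$ cut $(0,1)$ into
$\sum_{k=1}^n\varphi(k)$ {\em Farey intervals}. If $q$ and $q'$ are the denominators of the left
and right endpoints of one of them, then $\gcd(q,q')=1$ and $q+q'>n$, and the ordered pair
$(q,q')$ determines the interval.

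Let $\sigma$ be the permutation of $1,\dots,n$ for which the fractional parts satisfy
$\fp{\sigma(1)\al}<\dots<\fp{\sigma(n)\al}$. The next lemma is from \cite{Sos,Suranyi}; see also
\cite[Section~2]{BKPT}.

\begin{lem}[S\'os, Sur\'anyi]\label{lem.Sos}
The permutation $\sigma$ depends only on the Farey interval containing $\al$. If that interval
has denominators $(q,q')$, then in the cyclic list $0,\sigma(1),\dots,\sigma(n)$ the entry
following $i$ is
$$\begin{cases}
 i+q & \text{if } 0\le i\le n-q;\\
 i+q-q' & \text{if } n-q<i<q';\\
 i-q' & \text{if } q'\le i\le n.
\end{cases}$$
\end{lem}

\subsection{Definitions}

Let $n\ge2$, so that $q\ne q'$. The {\em type} of $\al$ is the pair $(a,b)$ with $a:=\min(q,q')$
and $b:=\max(q,q')$. Replacing $\al$ by $1-\al$ exchanges $q$ and $q'$, so each type belongs to
exactly two Farey intervals, which are mirror images. Put
$$c:=b-a,\qquad A:=n+1-a,\qquad B:=n+1-b,\qquad C:=a+b-n-1.$$
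Then $B\ge1$, $C\ge0$, $A=B+c$ and $a=B+C$. The integers $a,b,c$ are pairwise coprime. They are
distinct if $n\ge3$, since $a=c$ forces $(a,b)=(1,2)$ and $n=2$.

We call $(a,A)$, $(b,B)$ and $(c,C)$ the {\em families} of the type, and use $(x,X)$ to denote
any one of them. Note that
\begin{equation}\label{eq.sums}
 a+A=b+B=n+1,\qquad c+C=b-B<n+1.
\end{equation}

We write $\vec e_1,\dots,\vec e_n$ for the standard basis of $\R^n$, and set
$\vec e_{(i,j]}:=\vec e_{i+1}+\dots+\vec e_j$. The {\em normals} of a simplex in $\R^n$ are the
gradients of its $n+1$ barycentric coordinates. Each is perpendicular to a facet and points
inward.

\subsection{The Volume}

We begin with the inequality. Its proof uses pairs of factors that differ in the last letter,
which also drive the induction in \cite{RS}.

\begin{prop}\label{prop.Volume}
If the binary word $W$ is not eventually periodic, then $\vol\Sigma_n(W)\ge1/n!$, with equality
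if and only if $|F_n(W)|=n+1$. In particular, equality holds for all $n$ exactly when $W$ is
Sturmian.
\end{prop}

\begin{proof}
For each $k\ge1$, two factors of length $k$ differ in the last letter only. Otherwise every
letter of $W$ would be determined by the preceding $k-1$, and $W$ would be eventually periodic.
For $k\le n$, extend these two factors on the right to length $n$ and subtract. The result is a
vector whose first nonzero entry is $\pm1$, in position $k$. So the differences of points of
$F_n(W)$ generate $\Z^n$.

If $|F_n(W)|=n+1$, the $n$ edges at a vertex are therefore a basis of $\Z^n$, and the volume is
$1/n!$. Otherwise $F_n(W)$ contains $n+1$ affinely independent points, which span a lattice
simplex of volume at least $1/n!$, and at least one further point. That point is a vertex of the
unit cube, so it lies outside the simplex, and the inequality is strict.
\end{proof}

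\subsection{The Faces}

\begin{prop}\label{prop.Faces}
Let $n\ge2$. The set $F_n(\al)$ depends only on the Farey interval containing $\al$. If $q<q'$,
the normals of $\Sigma_n(\al)$ are
\begin{equation}\label{eq.normals}
 \vec e_{(i,i+a]}\ \ (0\le i<A),\qquad
 -\vec e_{(j,j+b]}\ \ (0\le j<B),\qquad
 -\vec e_{(h,h+c]}\ \ (B\le h<a).
\end{equation}
For $0\le r<n$, the face common to the facets with normals $\vec u_1,\dots,\vec u_r$ has
$(n-r)$-dimensional volume
$$\frac{\sqrt{\det(\vec u_i\cdot\vec u_j)_{i,j=1}^r}}{(n-r)!}.$$
\end{prop}

\begin{proof}
We pass to partial sums, as in Stanley's triangulation of the cube \cite{Stanley}. For
$\vec w\in\R^n$ set $z_i:=w_1+\dots+w_i-\floor{i\al}$. At the factor~(\ref{eq.factors}), $z_i$ is
1 if $\fp{i\al}\ge1-\gamma$ and is 0 otherwise. Thus the factors are the $n+1$ points at which
$z_{\sigma(1)},\dots,z_{\sigma(n)}$ is a nondecreasing list of 0's and 1's. Since $\sigma$ and
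the integers $\floor{i\al}$ are constant on a Farey interval, so is $F_n(\al)$.

It also follows that the barycentric coordinates are
$$z_{\sigma(1)},\quad z_{\sigma(2)}-z_{\sigma(1)},\quad\dots,\quad
  z_{\sigma(n)}-z_{\sigma(n-1)},\quad 1-z_{\sigma(n)}.$$
Their gradients are the vectors $\vec e_{(0,i']}-\vec e_{(0,i]}$, where $i'$ follows $i$ in the
cyclic list of Lemma~\ref{lem.Sos}. With $(q,q')=(a,b)$, the three cases of that lemma
give~(\ref{eq.normals}); in the middle case, $h=i-c$.

Finally, choose a vertex of the given face, and let ${\cal E}$ be the matrix whose columns are
the $n$ edges of $\Sigma_n(\al)$ leaving it. By Proposition~\ref{prop.Volume},
$\det{\cal E}=\pm1$. The normals of the $n$ facets through this vertex are the rows of
${\cal E}^{-1}$, so their Gram matrix is the inverse of ${\cal E}^T{\cal E}$. The face is spanned
by the $n-r$ edges whose indices are complementary to those of $\vec u_1,\dots,\vec u_r$. By
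Jacobi's identity for complementary minors, the Gram determinant of these edges equals
$\det(\vec u_i\cdot\vec u_j)$.
\end{proof}

\begin{xmp}
Take $n=6$ and $\al=e^{-1}$, an example used in \cite{OBryant}. The Farey interval is
$(\frac13,\frac25)$, the type is $(3,5)$, and the families are $(3,4)$, $(5,2)$ and $(2,1)$. The
simplex is cut out by seven inequalities: any three consecutive coordinates sum to at least 1,
any five consecutive coordinates sum to at most 2, and $w_3+w_4\le1$. It has four facets of volume
$\sqrt3/5!$, two of volume $\sqrt5/5!$, and one of volume $\sqrt2/5!$.
\end{xmp}

\subsection{Proof of Theorem~\ref{thm.Congruent}}\label{sec.ProofCongruent}

\begin{proofof}{Theorem~\ref{thm.Congruent}}
For $n=1$ there is only one set of factors. For $n\ge2$ we show that the following are
equivalent:
\begin{enumerate}
 \item[(i)] $\al$ and $\beta$ have the same type;
 \item[(ii)] $F_n(\al)=F_n(\beta)$ or $F_n(\al)=F_n(1-\beta)$;
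 \item[(iii)] $\Sigma_n(\al)$ and $\Sigma_n(\beta)$ are congruent.
\end{enumerate}
Proposition~\ref{prop.Faces} shows that (i) implies (ii), and exchanging the letters shows that
(ii) implies (iii). If $n=2$ there is only one type, so suppose that $n\ge3$. By
Proposition~\ref{prop.Faces}, each family $(x,X)$ accounts for $X$ facets of volume
$\sqrt x/(n-1)!$, and the three values of $x$ are distinct. By Eq.~(\ref{eq.sums}), $a$ and $b$
are the only integers $x\le n$ for which exactly $n+1-x$ facets have volume $\sqrt x/(n-1)!$.
Hence (iii) implies (i).
\end{proofof}

\section{Scissors Congruence}\label{sec.Dehn}

\subsection{Statement of Results}

In this section $n\ge3$. The {\em Dehn invariant} of a convex polytope $P\subset\R^n$ is
$$\Dehn(P):=\sum_F \vol_{n-2}(F)\otimes\theta_F\ \in\ \R\otimes_\Q(\R/\pi\Q),$$
where $F$ runs over the faces of dimension $n-2$ and $\theta_F$ is the dihedral angle at $F$.
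Scissors congruent polytopes have the same Dehn invariant \cite{Dehn,Hadwiger}. The invariant of
a cube is 0, and so is that of any polytope whose congruent copies tile $\R^n$ \cite{LM}.

For $\al$ of type $(a,b)$, set
$$D_n(a,b):=-(n-2)!\,\Dehn(\Sigma_n(\al)).$$
We shall deduce Theorem~\ref{thm.Scissors} from the following statement.

\begin{thm}\label{thm.Dehn}
There is an effectively computable $n_0$ such that for each $n\ge n_0$ the invariants
$D_n(a,b)$, as $(a,b)$ runs over the types, are nonzero and pairwise distinct.
\end{thm}

We will see that $D_n(a,b)$ consists of five sums and two further terms. If one of the sums is
long, a counting argument finds terms that nothing else can cancel, and their coefficients reveal
the type. If all of the sums are short, the two further terms are large enough to be recognized,
and they reveal the type.

\subsection{A Formula for the Dehn Invariant}

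For integers $t,M$ with $t^2<M$, define
$$\br tM:=\sqrt{M-t^2}\otimes\arccos\frac t{\sqrt M}.$$
Since rational multiples of $\pi$ are zero in the second factor, we have $\br0M=0$ and
$\br{-t}M=-\br tM$. Also $\br{\lambda t}{\lambda^2M}=\lambda\br tM$ for every positive integer
$\lambda$.

\begin{prop}\label{prop.Formula}
Let $m:=\min(a,c)$ and $H:=AC-2\sum_{t=1}^{m-1}\min(t,C)$. Then $H\ge0$, and
\begin{equation}\label{eq.D}
\begin{split}
 D_n(a,b)={}&\sum_{(x,X)}\ \sum_{1\le k<\min(x,X)}(X-k)\,\br{x-k}{x^2}\\
   &-2\sum_{k=1}^{B-1}(B-k)\,\br{a-k}{ab}-2\sum_{t=1}^{m-1}\min(t,C)\,\br t{ac}\\
   &-B(b-B+1)\,\br a{ab}-H\,\br m{ac},
\end{split}
\end{equation}
where $(x,X)$ runs over the three families.
\end{prop}

\begin{proof}
We may assume that $q<q'$. The dihedral angle between two facets is $\pi$ minus the angle between
their normals. So, by Proposition~\ref{prop.Faces}, $D_n(a,b)$ is the sum of
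$\br{\vec u\cdot\vec v}{|\vec u|^2|\vec v|^2}$ over the unordered pairs of distinct vectors
in~(\ref{eq.normals}). Up to sign, $\vec u\cdot\vec v$ is the length of the overlap of two
intervals.

{\em Two intervals from the family $(x,X)$.} There are $X-k$ pairs whose left endpoints differ by
$k$, and their inner product is $\max(x-k,0)$. This gives the first line of Eq.~(\ref{eq.D}).

{\em Lengths $a$ and $b$.} The inner product is minus the overlap of $(i,i+a]$ and $(j,j+b]$,
where $0\le i<B+c$ and $0\le j<B$. The overlap is $a$ for the $B(c+1)$ pairs with
$j\le i\le j+c$. For $1\le k<B$, it is $a-k$ for the $2(B-k)$ pairs with $i=j-k$ or $i=j+c+k$.
There are no other pairs.

{\em Lengths $b$ and $c$.} Since $j<B\le h$ and $h+c<b$, the interval $(h,h+c]$ always lies
inside $(j,j+b]$. These pairs contribute $BC\br c{bc}$. Now $bc-c^2=ab-a^2$, and the angles
$\arccos\sqrt{c/b}$ and $\arccos\sqrt{a/b}$ sum to $\pi/2$, so $\br c{bc}=-\br a{ab}$. The total
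coefficient of $\br a{ab}$ is therefore $-B(c+1+C)=-B(b-B+1)$.

{\em Lengths $a$ and $c$.} The inner product is minus the overlap of $(i,i+a]$ and $(h,h+c]$.
This overlap is the least of $m$ and the two positive integers
$$i+a-h=1+i+(a-1-h),\qquad h+c-i=1+(A-1-i)+(h-B).$$
Their sum is $a+c\ge2m$, so at most one of them is less than $m$. Each has the form $1+i_0+h_0$,
where $(i_0,h_0)$ runs once through the integer points of $[0,A)\times[0,C)$. As $m<A$, each takes
a given value $t$ with $1\le t<m$ exactly $\min(t,C)$ times. The remaining pairs have overlap $m$,
and there are $H$ of them.
\end{proof}

By a {\em term} we always mean one of the summands $\kappa\br tM$ in Eq.~(\ref{eq.D}) with
nonzero coefficient $\kappa$. In every term $t>0$, and $M$ is one of $a^2,b^2,c^2,ab,ac$. The
coefficient is positive on the first line and negative elsewhere. We call the terms on the last
line {\em heavy} and all others {\em light}.

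\begin{xmp}
The symbols $\br12$, $\br14$ and $\br3{12}$ vanish, because their angles are rational multiples of
$\pi$, and $\br26=-\br13$. The two types for $n=3$ give
$$D_3(1,3)=-3\br13,\qquad D_3(2,3)=3\br13.$$
As a check, the tetrahedra with vertices $000,100,010,001$ and $101,100,010,001$ fit together into
a pyramid, three copies of which make a cube. The three types for $n=4$ give $D_4(1,4)=0$ and
$$D_4(3,4)=\br29-4\br13,\qquad D_4(2,3)=\br29-2\br16+4\br13.$$
In particular, the nonvanishing in Theorem~\ref{thm.Dehn} fails for $n=4$.
\end{xmp}

The lengths of the sums in Eq.~(\ref{eq.D}) are governed by
$$L:=\max\big(B,\min(c,C)\big),$$
which we call the {\em length} of the type.

\begin{lem}\label{lem.Sizes}
We have $m\le2L$, and $\min(x,X)\le2L$ for each family. Every term satisfies $M-t^2\le4Ln$, and
every light term satisfies $|\kappa|\sqrt{M-t^2}\le2Ln$.
\end{lem}

\begin{proof}
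We have $m\le\min(a,A)=B+\min(c,C)\le2L$, while $\min(b,B)$ and $\min(c,C)$ are at most $L$. On the
first line of Eq.~(\ref{eq.D}), $M-t^2=k(2x-k)\le4Ln$. In the other terms,
$M-t^2\le ac+2aB\le mn+2Ln\le4Ln$.

Always $\sqrt{M-t^2}\le n$, so the last claim holds whenever $|\kappa|\le2L$. The only light terms
for which this can fail belong to a family with $X>2L$. For these, $\kappa\le n$ and
$\sqrt{M-t^2}\le x\le2L$.
\end{proof}

\subsection{The Arithmetic of the Angles}\label{sec.Angles}

This subsection recasts the part of \cite{CRS} that we need in the language of valuations. For
each prime $p$, fix an extension $v_p$ of the $p$-adic valuation to the algebraic numbers, with
$v_p(p)=1$. When $e^{2\ii\theta}$ is algebraic, put $\nu_p(\theta):=v_p(e^{2\ii\theta})$. Such
angles $\theta$ form a vector space over $\Q$, on which $\nu_p$ is linear, and $\nu_p(\pi)=0$. For
integers $0<r<x$, write
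$$\eta(r,x):=\arcsin\sqrt{r/x},\qquad x^*:=x/\gcd(x,4).$$

\begin{lem}\label{lem.Valuation}
\begin{enumerate}
 \item[(i)] If $\gcd(r,x)=1$, then $|\nu_p(\eta(r,x))|=v_p(x^*)$ for every $p$. In particular,
 $\eta(r,x)\notin\pi\Q$ unless $x$ divides $4$.
 \item[(ii)] If $e^{2\ii\theta}$ lies in an imaginary quadratic field and $\nu_p(\theta)=0$ for
 every $p$, then $2\cos2\theta\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta=e^{2\ii\theta}$, so that $\zeta+\zeta^{-1}=2\cos2\theta$. If $v_p(\zeta)\ne0$ then
$v_p(2\cos2\theta)=-|v_p(\zeta)|$, and otherwise $v_p(2\cos2\theta)\ge0$. In (i),
$2\cos2\theta=2-4r/x$ has denominator $x^*$ in lowest terms. In (ii), $2\cos2\theta$ is the trace
of $\zeta$, so it is rational, and it has no prime in its denominator.
\end{proof}

The {\em kernel} of a term $\kappa\br tM$ is the squarefree integer $d$ such that $M-t^2=dy^2$
for a positive integer $y$. Its angle $\theta=\arccos(t/\sqrt M)$ satisfies
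$e^{2\ii\theta}=(t+y\sqrt{-d})^2/M\in\Q(\sqrt{-d})$, and Lemma~\ref{lem.Valuation}(i) gives
\begin{equation}\label{eq.nubound}
 |\nu_p(\theta)|\le v_p(M).
\end{equation}
The {\em $d$-part} of $D=D_n(a,b)$ is the sum of its terms with kernel $d$. It has the form
$\sqrt d\otimes\theta_d$. Square roots of distinct squarefree integers are linearly independent
over $\Q$, so the tensor $D$ determines each $\theta_d$ modulo $\pi\Q$. It therefore determines
its $d$-parts, and also the real numbers
\begin{equation}\label{eq.Lambda}
 \Lambda_{d,p}(D):=\sqrt d\,\nu_p(\theta_d)
   =\sum_{\text{terms with kernel }d}\kappa\,\sqrt{M-t^2}\ \nu_p\Big(\arccos\frac t{\sqrt M}\Big).
\end{equation}

\begin{proofof}{Theorem~\ref{thm.EveryN}}
Each $a<n$ coprime to $n$ gives a type $(a,n)$: take the Farey interval with right endpoint $h/n$,
where $ah\equiv1\pmod n$. Suppose that $n\ge3$ and $n\ne4$, and choose a prime $p$ dividing $n^*$.
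For the type $(a,n)$ we have $B=1$, so the only term with $p\mid M$ is
$$-n\br a{an}=n\sqrt{a(n-a)}\otimes\eta(a,n).$$
By Eq.~(\ref{eq.nubound}),
$$\sum_d\Lambda_{d,p}(D_n(a,n))=n\sqrt{a(n-a)}\ \nu_p(\eta(a,n)).$$
The absolute value of this number is $n\sqrt{a(n-a)}\,v_p(n^*)\ne0$, which determines the set
$\{a,n-a\}$. Replacing $a$ by $n-a$ changes the sign, because $\eta(a,n)+\eta(n-a,n)=\pi/2$. So
these $\varphi(n)$ types have distinct Dehn invariants.

For $n=4$, the $2$-parts of the three invariants in the example above are $0$ and $\pm4\br13$.
They are distinct, since $\br13\ne0$ by Lemma~\ref{lem.Valuation}(i).

It remains to separate all of the types for $n=3$ and $n=5$; for $n\le2$ there is nothing to
prove. When $n=3$, both types have $b=n$. When $n=5$, the only type with $b<n$ is $(3,4)$. It has
no term with $5\mid M$, so $\sum_d\Lambda_{d,5}$ vanishes for this type and for no other.
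\end{proofof}

From here on $n$ is large. All implied constants are absolute and effective, and $o(\cdot)$ and
$\sim$ refer to $n\to\infty$, uniformly in everything else. We use two standard estimates
\cite[Chapter~18]{HW}: for $1\le r\le n^4$, the number $\tau(r)$ of divisors of $r$ is
$O(n^{1/100})$, and $\varphi(r)/r\gg1/\log n$. When two types are compared, primed letters refer
to the second, and we abbreviate $D=D_n(a,b)$ and $D'=D_n(a',b')$.

\subsection{Long Sums}

We first record a standard sieve estimate.

\begin{lem}\label{lem.Sieve}
Among any $L$ or fewer consecutive integers in $[1,2n]$, only $O(Ln^{-1/100}+n^{1/3})$ are
divisible by a square $v^2$ with $v>n^{1/100}$.
\end{lem}

\begin{proof}
Each $v$ accounts for at most $L/v^2+1$ of the integers, and the sum of this over
$n^{1/100}<v\le n^{1/3}$ is within the stated bound. If $v>n^{1/3}$, the integer is $rv^2$ with
$r\le2n^{1/3}$. For fixed $r$, such integers are more than $rn^{1/3}$ apart. So their number is at
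most
$$\sum_{r\le2n^{1/3}}\Big(1+\frac L{rn^{1/3}}\Big)\ll n^{1/3}+Ln^{-1/3}\log n.\qedhere$$
\end{proof}

The next lemma provides terms that share their kernel with no term having a different angle.

\begin{lem}\label{lem.Isolated}
Let $n$ be large, and consider two types with $L\ge L'$ and $L\ge n^{2/5}$. Let $(x,X)$ be a
family of the first type with $\min(x,X)\ge L$. Then there are at least two integers
$k\in[L/2,L)$, coprime to $x$, with the following property. If $t=x-k$, and
$\kappa_1\br{t_1}{M_1}$ is a term of $D$ or $D'$ with the same kernel as $\br t{x^2}$, then
$$t_1=\lambda t\quad\text{and}\quad M_1=\lambda^2x^2$$
for some positive integer $\lambda$.
\end{lem}

\begin{proof}
By inclusion and exclusion, the number of $k\in[L/2,L)$ coprime to $2x$ is
$$\frac L2\cdot\frac{\varphi(2x)}{2x}+O(\tau(2x))\gg\frac L{\log n}.$$
We discard $o(L/\log n)$ of these and show that the rest have the required property.

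Write $x^2-t^2=k(2x-k)=dy^2$ with $d$ squarefree. The factors $k$ and $2x-k$ are coprime. So if
$y>n^{1/50}$, one of them is divisible by a square $v^2$ with $v>n^{1/100}$. By
Lemma~\ref{lem.Sieve} this happens for $o(L/\log n)$ values of $k$, which we discard.

Now let $\kappa_1\br{t_1}{M_1}$ be a term of $D$ or $D'$ with kernel $d$, say
$M_1-t_1^2=dy_1^2$. We have $dy^2\ge L^2/2$, and Lemma~\ref{lem.Sizes} gives $dy_1^2\le4Ln$,
because $L'\le L$. Hence
$$y_1\le y\sqrt{8n/L}\le3n^{1/50+3/10}.$$
There are at most ten possible values of $M_1$. So, as $k$ varies, the triple $(M_1,y,y_1)$ stays
in a set of size $O(n^{0.34})$. Eliminating $d$, we find
\begin{equation}\label{eq.conic}
 (yt_1-y_1t)(yt_1+y_1t)=y^2M_1-y_1^2x^2.
\end{equation}
Fix a triple for which the right side is not zero. Its absolute value is at most $n^4$, and the
positive divisor $yt_1+y_1t$ determines the other factor and hence $t$. Thus the triple arises
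from $O(n^{1/100})$ values of $k$. Altogether such triples account for $O(n^{0.35})=o(L/\log n)$
values of $k$, which we also discard.

For each remaining $k$, both sides of Eq.~(\ref{eq.conic}) vanish for every term with kernel $d$.
With $\lambda=y_1/y$, this says that $t_1=\lambda t$ and $M_1=(\lambda x)^2$. The rational numbers
$\lambda t$ and $\lambda x$ are then integers. Since $\gcd(t,x)=1$, so is $\lambda$.
\end{proof}

\begin{prop}\label{prop.Long}
Let $n$ be large, $L\ge L'$ and $L\ge n^{2/5}$. Then $D\ne0$, and if $D=D'$ then $(a,b)=(a',b')$.
\end{prop}

\begin{proof}
By the definition of $L$, the first type has a family with $\min(x,X)\ge L$. Let $(x,X)$ be any
such family. Take $k$ and $t$ as in Lemma~\ref{lem.Isolated}, and let $d$ be the kernel of
$\br t{x^2}$. Every term with kernel $d$ has $x^2\mid M_1$. As $a,b,c$ are pairwise coprime and
$x>1$, in $D$ this forces $M_1=x^2$ and $\lambda=1$. So the $d$-part of $D$ is
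$(X-k)\br t{x^2}$. Its angle is $\eta(x^2-t^2,x^2)$, so it is not zero, by
Lemma~\ref{lem.Valuation}(i). Thus $D\ne0$.

Suppose that $D=D'$. We claim that $(x,X)$ is also a family of the second type. Each term of $D'$
with kernel $d$ equals $\kappa_1\lambda\br t{x^2}$, so the numbers $\kappa_1\lambda$ sum to
$X-k>0$. At least one of these terms therefore comes from the first line of Eq.~(\ref{eq.D}). It
is $(X'-k')\br{x'-k'}{x'^2}$ for some family $(x',X')$ of the second type, where
$$x'=\lambda x,\qquad k'=\lambda k.$$
From $k'<2L'\le2L$ and $k\ge L/2$ we get $\lambda\le3$.

The two members of $\{a',b',c'\}$ other than $x'$ are coprime to $x$. Hence $x'$, $X'$ and
$\lambda$ do not depend on $k$. Moreover $x^2\nmid x'$, since $x\ge L>3$. So $x'^2$ is the only one
of $a'^2,b'^2,c'^2,a'b',a'c'$ that is divisible by $x^2$, and $D'$ has no other term with kernel
$d$. Consequently
$$X-k=\lambda(X'-\lambda k).$$
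This holds for two values of $k$, so $\lambda=1$ and $X=X'$, which proves the claim.

If $L=B$, the claim applies to both $(a,A)$ and $(b,B)$. By Eq.~(\ref{eq.sums}), neither can equal
$(c',C')$, so $\{a,b\}=\{a',b'\}$. Otherwise $L=\min(c,C)$, and the claim applies to $(c,C)$. By
Eq.~(\ref{eq.sums}) again, $(c,C)=(c',C')$, that is, $b-a=b'-a'$ and $a+b=a'+b'$. In both cases
$(a,b)=(a',b')$.
\end{proof}

\subsection{Short Sums}

We first rewrite the heavy terms. Since $\{a,c\}=\{m,b-m\}$, we have
\begin{align*}
 -B(b-B+1)\br a{ab}&=\pm B(b-B+1)\sqrt{m(b-m)}\otimes\eta(m,b),\\
 -H\br m{ac}&=H\sqrt{m(b-2m)}\otimes\eta(m,b-m),
\end{align*}
where the sign is $+$ if $a<c$ and $-$ if $c<a$. The first term is always present. The second is
absent if $C=0$, as then $H=0$. We write each heavy term, in the form just displayed, as
$S\otimes\eta(m,x)$. We call the real number $S$ its {\em weight} and $x\in\{b,b-m\}$ its
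{\em modulus}. Note that $\gcd(m,x)=1$.

\begin{lem}\label{lem.Heavy}
Let $n$ be large and $L<n^{2/5}$. Then each heavy term has $x\sim n$, $\eta(m,x)=o(1)$ and
$|S|\gg n^{3/2}$. If there are two heavy terms, their kernels differ. For every squarefree $d$ and
prime $p$,
$$\Lambda_{d,p}(D)=O(n^{1.45})+\begin{cases}
   S\,\nu_p(\eta(m,x)) & \text{if a heavy term $S\otimes\eta(m,x)$ has kernel $d$;}\\
   0 & \text{otherwise.}\end{cases}$$
\end{lem}

\begin{proof}
Both $B$ and $m$ are less than $2n^{2/5}$, so $b\sim n$, $b-m\sim n$ and $\eta(m,x)=o(1)$. Since
$\sqrt{m(x-m)}\gg n^{1/2}$ and $B(b-B+1)\gg n$, the bound on the weights follows once we know that
$H\gg n$ when $C>0$. If $a<c$, then $A=n+1-m$ and $H\ge C(A-2m)\gg n$. If $c<a$, then $C=b-m-B$ and
$m<A$, so $H\ge AC-m^2\ge A(C-m)\gg n$.

If the two kernels were equal, $(b-m)(b-2m)$ would be a square. Its factors are coprime, so both
would be squares. But they are asymptotic to $n$ and differ by $m=o(n^{1/2})$, which is
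impossible.

It remains to bound the light terms in Eq.~(\ref{eq.Lambda}). The ring of integers of
$\Q(\sqrt{-d})$ has at most $\tau(M)$ ideals of norm $M$ and at most six units, so $t^2+dy^2=M$ has
at most $6\tau(M)$ solutions. Hence $O(n^{1/100})$ terms have kernel $d$. By
Lemma~\ref{lem.Sizes} and Eq.~(\ref{eq.nubound}), each light one contributes $O(n^{7/5}\log n)$.
\end{proof}

\begin{prop}\label{prop.Short}
Let $n$ be large and $L,L'<n^{2/5}$. Then $D\ne0$, and if $D=D'$ then $(a,b)=(a',b')$.
\end{prop}

\begin{proof}
For a heavy term, Lemma~\ref{lem.Valuation}(i) shows that the numbers $\nu_p(\eta(m,x))$ are
integers, not all zero. So by Lemma~\ref{lem.Heavy}, $d$ is the kernel of a heavy term of $D$ if
and only if $|\Lambda_{d,p}(D)|>n^{1.48}$ for some $p$. In particular, $D\ne0$.

Suppose that $D=D'$. Then the heavy terms of $D$ and $D'$ are matched in pairs with equal kernels.
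Let $S\otimes\eta$ and $S'\otimes\eta'$ be such a pair, with $\eta=\eta(m,x)$ and
$\eta'=\eta(m',x')$. We claim that $x=x'$, that $m=m'$, and that $S$ and $S'$ have the same sign.
The claim is symmetric, so we may assume that $\rho:=S'/S$ satisfies $|\rho|\ge1$. Dividing the
estimate of Lemma~\ref{lem.Heavy} by $S$, we obtain
\begin{equation}\label{eq.compare}
 \nu_p(\eta)=\rho\,\nu_p(\eta')+O(n^{-1/20})\qquad\text{for every }p.
\end{equation}
Both valuations are integers, so $|\nu_p(\eta)|\ge|\nu_p(\eta')|$ for every $p$. By
Lemma~\ref{lem.Valuation}(i), $(x')^*$ divides $x^*$, and so $x'$ divides $4x$. The integer $4x/x'$
is $4+o(1)$, and therefore $x=x'$.

Now $|\nu_p(\eta)|=|\nu_p(\eta')|$ for every $p$. If $\varepsilon=\pm1$ is the sign of $\rho$,
Eq.~(\ref{eq.compare}) gives $\nu_p(\eta-\varepsilon\eta')=0$ for every $p$. The two terms have the
same kernel $d$, so $e^{2\ii(\eta-\varepsilon\eta')}\in\Q(\sqrt{-d})$. By
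Lemma~\ref{lem.Valuation}(ii), $2\cos2(\eta-\varepsilon\eta')$ is an integer. Since
$\eta-\varepsilon\eta'=o(1)$, it follows that $\eta=\varepsilon\eta'$. Both angles are positive, so
$\varepsilon=1$ and $m=m'$. This proves the claim.

The largest modulus in $D$ is $b$ and the largest in $D'$ is $b'$. So $b=b'$, and the two terms
with this modulus are matched with each other. Their weights have the same sign, so $a<c$ if and
only if $a'<c'$. Thus $a$ and $a'$ are both equal to $m$ or both equal to $b-m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.Scissors}}

\begin{proofof}{Theorem~\ref{thm.Dehn}}
Given two types, name them so that $L\ge L'$. Apply Proposition~\ref{prop.Long} if $L\ge n^{2/5}$,
and Proposition~\ref{prop.Short} otherwise. This shows that distinct types have distinct
invariants. Taking the two types equal shows that no invariant is zero. All of our estimates are
effective, and hence so is $n_0$.
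\end{proofof}

\begin{proofof}{Theorem~\ref{thm.Scissors}}
If $\Sigma_n(\al)$ and $\Sigma_n(\beta)$ are scissors congruent, their Dehn invariants agree. For
$n\ge n_0$, Theorem~\ref{thm.Dehn} then shows that $\al$ and $\beta$ have the same type. By
Subsection~\ref{sec.ProofCongruent}, $F_n(\al)=F_n(\beta)$ or $F_n(\al)=F_n(1-\beta)$. Conversely,
in either of these cases the two simplices are congruent.
\end{proofof}

The remarks on cubes and tilings made after Theorem~\ref{thm.Scissors} follow from
$D_n(a,b)\ne0$.

\section{Unanswered Questions}\label{sec.Questions}

Our classification up to scissors congruence leaves out the range $6\le n<n_0$. For any one $n$,
Proposition~\ref{prop.Formula} and the valuations of Subsection~\ref{sec.Angles} reduce the
comparison of the Dehn invariants to a finite calculation. However, our use of the divisor bound
makes $n_0$ far too large for the gap to be closed in that way.

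\begin{cnj}
For every $n\ge3$, distinct types $(a,b)$ have distinct invariants $D_n(a,b)$.
\end{cnj}

We saw that $D_4(1,4)=0$. By Theorem~\ref{thm.Dehn}, only finitely many Sturmian simplices have
Dehn invariant zero. Is this the only such type with $n\ge3$?

We also saw that $D_3(1,3)+D_3(2,3)=0$. Are the invariants $D_n(a,b)$ linearly independent over
$\Q$ once $n$ is large? If so, no collection of Sturmian simplices in $\R^n$ could be reassembled
into a collection with a different list of types. The count in Lemma~\ref{lem.Isolated} is too weak
to handle all of the types at the same time.

\end{document}
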